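# Frequency resonance and the correspondence between the real-complex and delocalization-localization transitions in non-Hermitian quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain with hopping $t+\lambda\cos(2\pi b_1n+\phi_1)$ and potential $Ve^{i(2\pi b_2n+\phi_2)}$ has been reported to lose the correspondence between real energies and extended states when its hopping is incommensurate. We determine the frequencies for which this happens. For $0<\lambda<t$ and irrational $b_2$, we prove that complex energies with zero Lyapunov exponent can occur if and only if the frequencies are resonant, that is, $sb_2-rb_1$ is an integer for some integers $s\ge1$ and $r$. At every resonance they appear at arbitrarily weak $V$. For every other pair, the real-complex and localization transitions occur at the same point. For Diophantine pairs this point is nonzero, and for almost every $V$, almost every state has real energy exactly when it is extended. Thus almost every incommensurate hopping preserves the correspondence.

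## I. Introduction

Random disorder localizes a particle in one dimension [1], whereas a quasiperiodic potential can leave it extended up to a finite threshold. The Aubry-André-Harper model is the standard example [2]. Modulating the hopping as well gives the extended Harper family, whose Lyapunov exponents are known exactly [3].

A complex potential adds a second transition, from a real to a complex spectrum. For constant hopping $t$ and potential $Ve^{2\pi ibn}$, Sarnak [4] and Boca [5] showed that the spectrum changes from an interval to an ellipse at $V=t$. Longhi [6] identified this point with the localization transition. Wang, You and Zhou [7] proved that the spectrum stays real for weak multifrequency potentials whose Fourier modes lie in a cone. A cosine modulation has modes of both signs and is outside their theory.

Chen, Cheng, Lin, Asgari and Gao [8] added such a modulation to the hopping, with frequency $b_1$, and took $b_2=(\sqrt5-1)/2$ in the potential. They found numerically that the extended phase has complex energies for $b_1=b_2$, while the correspondence survives for $b_1=1/2$. They attributed the breakdown to the incommensurability of the hopping. Later exact results for modulated hopping, such as Refs. [9–11], use Avila's global theory [12], which applies to a single irrational frequency. Two different frequencies have been studied numerically in a related model [13]. To our knowledge, the question has not been decided for a general pair $(b_1,b_2)$.

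We show that the cause of the breakdown is a resonance between the two frequencies. This proves the breakdown seen in Ref. [8] and extends it to all resonances. It also shows that the general conclusion drawn there fails for almost every $b_1$. The hardest step is to show that, for Diophantine pairs, localized states of real energy carry no weight. For this we prove a large deviation estimate in the phase of the potential alone, by continuation from strong coupling.

Section II defines the model. Sections III and IV treat resonant and nonresonant modulations, and Sec. V gives a summary. The longer proofs are in the appendices.

## II. Model and Hamiltonian

On $\ell^2(\mathbb Z)$ we consider

$$(H\psi)_n=t_n\psi_{n+1}+t_{n-1}\psi_{n-1}+V_n\psi_n,\tag{1}$$

$$t_n=t+\lambda\cos(2\pi b_1n+\phi_1),\qquad V_n=Ve^{i(2\pi b_2n+\phi_2)}.$$

Throughout, $0<\lambda<t$, $V\ge0$, and $b_2$ is irrational. We write $\Sigma$ for the spectrum and $\bar t$ for the geometric mean of the $t_n$. A subscript $0$ on $H$, $\Sigma$ or the exponent $L$ below refers to the Hermitian chain $V=0$.

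The pair $(b_1,b_2)$ is *resonant* if

$$sb_2-rb_1\in\mathbb Z\tag{2}$$

for some integers $s\ge1$ and $r$. We then take $s$ minimal. Resonance forces $r\ne0$ and $b_1$ irrational, so every commensurate hopping is nonresonant.

The pair is *Diophantine* if, for some $c,\tau>0$,

$$\operatorname{dist}(k_1b_1+k_2b_2,\mathbb Z)\ge c(|k_1|+|k_2|)^{-\tau}$$

for all nonzero $(k_1,k_2)\in\mathbb Z^2$. For rational $b_1$ we require this only when $k_1=0$. For the golden mean $b_2$, the resonant $b_1$ are the irrational numbers in $\mathbb Q(\sqrt5)$. Almost every $b_1$ gives a Diophantine pair, and so do $b_1=\sqrt2-1$ and all rationals.

Lattice translations move $(\phi_1,\phi_2)$ along an orbit. Let $\Omega$ be its closure, with points $(\theta_1,\theta_2)$, and let $\langle\cdot\rangle$ be the invariant average on $\Omega$. By the Kronecker–Weyl theorem there are two cases.

- For a resonant pair, $\Omega=\{s\theta_2-r\theta_1=\chi \bmod 2\pi\}$, where $\chi=s\phi_2-r\phi_1$.
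- For a nonresonant pair, $\theta_2$ is uniform on the circle and independent of $\theta_1$.

The transfer matrix acting on $(\psi_n,t_{n-1}\psi_{n-1})$ is

$$A_n=\frac1{t_n}\begin{pmatrix}E-V_n&-1\\ t_n^2&0\end{pmatrix}\in SL(2,\mathbb C).$$

For an interval $I$, let $A_I$ be the ordered product and $H_I$ the restriction of $H$. Then

$$D_I:=(A_I)_{11}=\frac{\det(E-H_I)}{\prod_{n\in I}t_n}.\tag{3}$$

This is a polynomial of degree $|I|$ in $z=Ve^{i\theta_2}$, with leading coefficient of modulus $\prod_{n\in I}t_n^{-1}$.

The Lyapunov exponent and the density of states are

$$L(E)=\lim_{N\to\infty}\frac1N\langle\log\|A_{[1,N]}\|\rangle,\qquad \rho=\frac1{2\pi}\Delta_EL.$$

The second definition is the Thouless formula, and $\rho$ is a probability measure. We call $E\in\Sigma$ *extended* if $L(E)=0$ and *localized* if $L(E)>0$.

We use two standard facts.

**(F1)** The spectrum is the same at all points of $\Omega$, and $E\notin\Sigma$ exactly when the transfer matrices are uniformly hyperbolic. Off $\Sigma$, the function $L$ is positive and harmonic. This is Johnson's theorem. See Proposition 2.1 of Ref. [7] for complex potentials; a hopping bounded away from zero does not change the proof.

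**(F2)** For an analytic $SL(2,\mathbb C)$ cocycle with one irrational frequency, the exponent at complex phase $x+iy$ is convex in $y$ with integer slopes. If it is positive and affine near $y=0$, the cocycle is uniformly hyperbolic [12].

If $\big||E|-V\big|\ge2(t+\lambda)+1$, all the resolvents $(E-H_I)^{-1}$ have norm at most one. Cramer's rule then gives

$$|D_I|\le\|A_I\|\le C|D_I|.\tag{4}$$

Expanding $\log|D_I|$ at large $E$, we obtain

$$L(E)=\log\frac{|E|}{\bar t}-\operatorname{Re}\sum_{k\ge1}\frac{m_k}{kE^k},\qquad m_k=\langle(H^k)_{00}\rangle=\int E^k\,d\rho.\tag{5}$$

The following property of the Hermitian chain is known (cf. Ref. [3]). We include its short proof.

**Lemma 1.** *$L_0=0$ on $\Sigma_0$. For irrational $b_1$ this remains true when $\theta_1$ is replaced by $\theta_1+iy$ with $|y|<a:=\operatorname{arccosh}(t/\lambda)$.*

*Proof.* For rational $b_1$ this is Floquet theory. For irrational $b_1$, let $\tilde L(y)$ be the exponent of the entire matrix function

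$$\begin{pmatrix}E&-t_{n-1}\\ t_n&0\end{pmatrix}.$$

It is convex on $\mathbb R$, and $\tilde L(y)\le\log(\lambda/2)+|y|+o(1)$ as $|y|\to\infty$. For $|y|<a$ we have

$$\tilde L(y)=L_0(E,y)+\log\bar t\ge\log\bar t=\log(\lambda/2)+a.$$

A slope of modulus at least one at such a $y$ would give, by convexity, $\tilde L(y)\le\log(\lambda/2)+|y|$. This is a contradiction. By (F2) the slope is therefore zero throughout $|y|<a$. By (F1) and (F2), the constant value of $L_0(E,y)$ is zero when $E\in\Sigma_0$. ∎

## III. Resonant modulation case

**Theorem 1.** *Let $(b_1,b_2)$ be resonant.*

*(a) For every $V>0$ and all but finitely many values of $\chi$ modulo $2\pi$, we have $\rho(\mathbb C\setminus\mathbb R)>0$.*

*(b) There is $V_0>0$, independent of the phases, such that $L=0$ on all of $\Sigma$ for $V<V_0$.*

A positive fraction of the states is thus both extended and complex at arbitrarily weak $V$. No Diophantine condition is needed.

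*Proof of (a).* The moment $m_k$ is a sum over closed lattice paths of $k$ steps. A rest at $n$ has weight $V_n$, and a hop across the bond $(n,n+1)$ has weight $t_n$. The average of $e^{i(k_1\theta_1+k_2\theta_2)}$ vanishes unless $(k_1,k_2)=j(-r,s)$, in which case it equals $e^{ij\chi}$. Hence $m_k$ is a polynomial in

$$\zeta=V^se^{i\chi}.$$

Appendix A shows that at least one of these polynomials is nonconstant. For fixed $V>0$, its imaginary part is a nonzero trigonometric polynomial in $\chi$, so it has finitely many zeros. For all other $\chi$, Eq. (5) shows that $\rho$ is not supported on $\mathbb R$.

*Proof of (b).* Parametrize a component of $\Omega$ by $(\phi_1+sx,\phi_2+rx)$. By Eq. (2), translation by $s$ sites acts as $x\mapsto x+2\pi b_1$. Thus $A_{[1,s]}$ is an analytic one-frequency cocycle with exponent $sL$.

Put $y_0=a/(2s)$. For $V=0$ and $E\in\Sigma_0$, Lemma 1 shows that this exponent vanishes at $\operatorname{Im}x=\pm y_0$. The exponent is upper semicontinuous in the parameters. By compactness, it is smaller than $y_0/2$ at $\pm y_0$ for all phases, all small $V$, and all $E$ in a complex neighborhood of $\Sigma_0$. This neighborhood contains $\Sigma$ when $V$ is small.

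A nonnegative convex function with integer slopes and these endpoint bounds is constant on $|\operatorname{Im}x|<y_0/2$. By (F1) and (F2), the constant is zero for $E\in\Sigma$. ∎

The case $b_1=b_2$ of Ref. [8] has $r=s=1$, and the third moment already suffices:

$$m_3=3\langle t_0^2(V_0+V_1)\rangle=3t\lambda Ve^{i\chi}(1+e^{2\pi ib_2}).$$

In this formula $V_0$ and $V_1$ are the site potentials. For the choice $\phi_1=\phi_2=0$ made there, $\operatorname{Im}m_3=3t\lambda V\sin(2\pi b_2)\ne0$. The spectrum is therefore complex for every $V>0$.

## IV. Nonresonant modulation case

Now $\Sigma$, $L$ and $\rho$ depend on $z$ only through $V=|z|$. We write $L(E,V)$ and $\rho_V$ when needed.

**Theorem 2.** *Let $(b_1,b_2)$ be nonresonant.*

*(a) $L(E,V)$ is nondecreasing in $V$, and*

$$L(E,V)\ge\max\{L_0(E),\log(V/\bar t)\}.\tag{6}$$

*In particular, every nonreal energy in $\Sigma$ is localized.*

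*(b) There is a single threshold $V_c\in[0,\bar t\,]$. For $V\le V_c$, we have $\Sigma=\Sigma_0\subset\mathbb R$ and $L\equiv L_0$, so all energies are real and extended. For $V>V_c$, the spectrum contains nonreal localized energies.*

*(c) If the pair is Diophantine, then $V_c>0$ for every $\lambda<t$.*

*Proof of (a).* We use Herman's subharmonicity argument [14]. The function $\log\|A_I\|$ is subharmonic in $z$. Its mean over $|z|=V$ is therefore nondecreasing in $V$ and at least its value at $z=0$. Jensen's formula applied to Eq. (3) gives the second bound in Eq. (6). Finally, $L_0>0$ off $\Sigma_0\subset\mathbb R$ by (F1).

*Proof of (b).* Let $\operatorname{spr}$ denote spectral radius. By Vesentini's theorem, $\log\operatorname{spr}$ of a holomorphic operator function is subharmonic [15]. Hence

$$\max_{E\in\Sigma}|\operatorname{Im}E|=\max_\pm\log\operatorname{spr}(e^{\pm iH})$$

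is a radial subharmonic function of $z$. It is nondecreasing in $V$ and convex in $\log V$. The spectrum is thus real exactly for $0\le V\le V_c$, for some $V_c\in[0,\infty]$. Part (a) gives the claim for $V>V_c$.

Let $0<V\le V_c$. Write $H=H_0+zW$ with $W=\operatorname{diag}(e^{2\pi ib_2n})$, and put

$$R(E)=\operatorname{spr}\big((E-H_0)^{-1}W\big),\qquad E\notin\Sigma_0.$$

For nonreal $E$, the operator $E-H_0-zW$ is invertible throughout $|z|\le V$, so $R(E)<1/V$. Since $\log R$ is subharmonic, the submean inequality extends this strict bound to all real $E\notin\Sigma_0$. Therefore $\Sigma\subset\Sigma_0$.

The difference $L-L_0$ is now nonnegative and harmonic on the connected set $\mathbb C\setminus\Sigma_0$. By Eq. (5) it extends harmonically to infinity with value zero. The minimum principle makes it vanish identically there. Subharmonic functions that agree almost everywhere agree everywhere, so $L\equiv L_0$. Lemma 1 and (F1) give $\Sigma=\Sigma_0$, and Eq. (6) gives $V\le\bar t$.

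*Proof of (c).* We use two known theorems.

1. Suppose an analytic one-frequency $SL(2,\mathbb R)$ cocycle has zero exponent throughout a complex strip. Then it has analytic conjugates converging to a constant, uniformly on a fixed strip [16].
2. For a Diophantine frequency vector, an analytic $GL(2,\mathbb C)$ cocycle sufficiently close to a constant on a strip has conjugates converging to a constant matrix. The required closeness depends only on the frequency, the strip and the norm of the constant (Theorem 3.1 of Ref. [17]).

Fix $E_0\in\Sigma_0$ and let $b_1$ be irrational. By Lemma 1 and the first theorem, one conjugation depending only on $\theta_1$ brings the cocycle at $(E_0,V=0)$ within half the distance required by the second theorem. For all $(E,V)$ near $(E_0,0)$, the same conjugation brings the full two-frequency cocycle within that distance. For rational $b_1$, we use the product over one period, which is already constant at $V=0$.

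In both cases the cocycle has conjugates converging to a constant. If $L>0$, the eigenvalues of that constant have different moduli. The cocycle is then uniformly hyperbolic, so $E\notin\Sigma$. Compactness of $\Sigma_0$ shows that $L=0$ on $\Sigma$ for all small $V$. By (a), the spectrum is real. ∎

Theorems 1 and 2 give the classification.

**Corollary.** *The chain has nonreal extended energies for some $V$ and some phases if and only if $(b_1,b_2)$ is resonant.*

It remains to ask whether real energies are extended above $V_c$, where both kinds of states may be present. This cannot hold at every energy, since even Sarnak's ellipse meets the real axis. It does hold up to a set of states of zero weight.

**Theorem 3.** *Let $(b_1,b_2)$ be Diophantine. For almost every $V>0$,*

$$\rho_V\{E\in\mathbb R:L(E,V)>0\}=0.$$

*Consequently, for $\rho_V$-almost every $E$,*

$$E\text{ is real}\iff L(E,V)=0.$$

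The fraction of real energies therefore equals the fraction of extended states.

The idea is that an eigenvalue is analytic in $z$, so it can stay real on a set of positive area only by being constant. We must exclude localized eigenvalues that do not move when $\theta_2$ changes. The usual large deviation theorem averages over both phases, and its exceptional set could contain an entire circle $\theta_1=\text{const}$. The next estimate holds on every such circle.

**Proposition.** *Let the pair be Diophantine. Let $\mathcal K$ be a compact set of parameters $(E,V)$ on which $V>0$ and $L\ge\gamma>0$. There are $C,\sigma>0$ such that, for all $(E,V)\in\mathcal K$, all $\theta_1$ and all intervals $I$,*

$$\operatorname{mes}\{\theta_2:\log|D_I|<|I|(L-\gamma/100)\}\le Ce^{-|I|^\sigma}.\tag{7}$$

*Moreover, $N^{-1}\langle\log|D_{[1,N]}|\rangle\to L$ on $\mathcal K$.*

Appendix B proves the Proposition, and Appendix C deduces Theorem 3. By Theorem 2(a), the last statement of the Proposition applies at every nonreal $E$. It thus identifies $\rho_V$ with the limiting phase-averaged eigenvalue distribution of open chains.

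## V. Summary

We have classified the frequencies for which the chain (1) has extended states of complex energy. They occur at every resonance (2), at arbitrarily weak potential, and at no other frequency pair. Away from resonance, the real-complex and localization transitions coincide. For Diophantine pairs there is a real extended phase for every $\lambda<t$, and for almost every $V$ the correspondence holds for almost every state.

The distinction can be tested by changing only the hopping frequency. With the golden mean in the potential, $b_1=(\sqrt5-1)/2$ gives a complex spectrum at weak $V$, while $b_1=\sqrt2-1$ gives a real one.

Our results concern $\lambda<t$ and define localization through the Lyapunov exponent. We do not obtain a closed formula for $V_c$, or decide whether it can vanish for non-Diophantine pairs.

## Appendix A: A nonconstant moment at every resonance

Replacing $(b_1,\phi_1)$ by $(-b_1,-\phi_1)$ if necessary, assume $r>0$. Put $u=e^{2\pi ib_2}$ and $v=e^{2\pi ib_1}$, so that $u^s=v^r$. For $J\ge1$, set

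$$l=Jr,\qquad q=2Js,\qquad k=2l+q.$$

A path contributing to the coefficient of $\zeta^{2J}$ in $m_k$ has $q$ rests and $2l$ hops. Every hop across $(n,n+1)$ must supply the factor $(\lambda/2)e^{-i\theta_1}v^{-n}$. The coefficient is therefore $(\lambda/2)^{2l}M_J$, where $M_J$ sums over these paths with weight $u^n$ for a rest and $v^{-n}$ for a hop. We show that $M_J\ne0$ for large $J$.

**Path sum.** Since $u^q=v^{2l}$, translating a path does not change its weight. We may therefore view it cyclically and put its highest site at $0$. Delete the rests and start at a highest site. The result is a Dyck path of $2l$ steps in $n\le0$.

Label this path by the Young diagram $\nu$ between it and the V-shaped path. Its hops have total weight $v^{l(l+1)-2|\nu|}$. Let $n_1,\dots,n_{2l}$ be the sites visited in one cycle, and let $\kappa(\nu)$ of them equal $0$.

Distributing the rests produces the complete homogeneous symmetric polynomial $\mathsf h_q$. Counting each path with a marked visit to its highest site gives

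$$\frac{M_J}{k\,v^{l(l+1)}}=\sum_\nu\frac{v^{-2|\nu|}}{\kappa(\nu)}\,\mathsf h_q(u^{n_1},\dots,u^{n_{2l}}).\tag{A1}$$

**Choice of absolute value.** Equation (A1) is an identity in the field $\mathbb Q(u,v)$. As $u$ is not a root of unity, this field has an absolute value $|\cdot|_*$ with $|u|_*>1$. For algebraic $u$, this is Kronecker's theorem [18]. For transcendental $u$, extend the degree valuation of $\mathbb Q(u)$.

Then $|v|_*>1$ as well. With the standard normalization, $|1/\kappa|_*\le\kappa$ for positive integers $\kappa$. We take $J\to\infty$ in the completion for $|\cdot|_*$.

**Termwise limit.** Fix $\nu$. For large $J$, its path visits $0$ once and visits $-i$ twice for $1\le i\le l-C_\nu$. It has boundedly many other visits, all at depths tending to infinity. Its term in Eq. (A1) therefore tends to

$$v^{-2|\nu|}\prod_{i\ge1}(1-u^{-i})^{-2}.$$

**Domination.** Suppose a path has maximal depth $l-e$. Then $|\nu|\ge e(e+1)/2$. The path has $2e$ visits beyond those of the V-shaped path of the same depth, so $\kappa\le2e+1$.

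In the triangle-inequality bound for $\mathsf h_q$, the visits of the V-shaped path contribute at most $\prod_i(1-|u|_*^{-i})^{-2}$. Each extra visit below $0$ contributes at most $(1-|u|_*^{-1})^{-1}$. Each extra visit to $0$ contributes at most $q+1$. An extra visit to $0$ forces $|\nu|\ge l-1$, and then $q+1\le C(1+|\nu|)$.

Each term is thus bounded, uniformly in $J$, by

$$C|v|_*^{-2|\nu|}\exp\!\big(C\sqrt{|\nu|}\log(2+|\nu|)\big).$$

There are at most $e^{C\sqrt n}$ diagrams of size $n$, so this bound is summable. Dominated convergence and Euler's generating function for partitions give

$$\frac{M_J}{k\,v^{l(l+1)}}\longrightarrow\prod_{i\ge1}\frac1{(1-u^{-i})^2(1-v^{-2i})}\ne0.$$

Thus $M_J$ is a nonzero element of $\mathbb Q(u,v)\subset\mathbb C$ for large $J$. ∎

## Appendix B: Large deviations on every circle

By monotonicity of $L$, we may enlarge $\mathcal K$ to

$$\{|E|\le R,\ V_1\le V\le V_2,\ L\ge\gamma\},\qquad V_1>0,\quad V_2\ge R+2(t+\lambda)+1.$$

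All constants are uniform on this set. Write $[\,\cdot\,]_2$ for the average over $\theta_2$, and put $\eta=\gamma/100$.

### 1. Standard tools

**(T1)** The exponent $L$ is continuous. For some $\sigma\in(0,1/2]$ and all phases,

$$\log\|A_I\|\le|I|L+C|I|^{1-\sigma}\quad\text{on }\mathcal K.$$

For the bound, see Ref. [19] and Lemmas 2.1 and 2.5 of Ref. [20]. They treat self-adjoint problems, the latter also with complex phases. The proof uses only analyticity, the large deviation theorem over all phases, and the avalanche principle. These tools, and continuity, hold for analytic $SL(2,\mathbb C)$ cocycles [21]. For rational $b_1$, apply them to the product over one period.

**(T2)** Let $g$ be subharmonic and bounded on an annulus of fixed proportions, with $\|g-[g]_2\|_{L^1}\le\delta$ on its middle circle. Then $\|g\|_{\rm BMO}\le C\sqrt\delta$ (Lemma 2.3 of Ref. [22]). The John–Nirenberg inequality gives

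$$\operatorname{mes}\{|g-[g]_2|>\eta/2\}\le Ce^{-c/\sqrt\delta}.$$

**(T3)** The avalanche principle [19] concerns $2\times2$ matrices $B_1,\dots,B_M$ with $|\det B_j|\le1$. If $\|B_j\|\ge\mu>M$ and $\|B_{j+1}\|\|B_j\|<\sqrt\mu\,\|B_{j+1}B_j\|$ for all $j$, then

$$\log\|B_M\cdots B_1\|=\sum_{j=1}^{M-1}\log\|B_{j+1}B_j\|-\sum_{j=2}^{M-1}\log\|B_j\|+O(M/\mu).\tag{B1}$$

To apply (T3), partition $I$ into blocks $I_1,\dots,I_M$ of lengths between $n$ and $2n$, where $3\le M<e^{\gamma n/2}$. With $P=\operatorname{diag}(1,0)$, take

$$B_1=A_{I_1}P,\qquad B_M=PA_{I_M},\qquad B_j=A_{I_j}\ \text{ otherwise}.$$

The left side of Eq. (B1) is then $\log|D_I|$.

Call the partition *good* if $|D_J|\ge e^{|J|(L-\eta)}$ whenever $J$ is a block or the union of two adjacent blocks. For large $n$, (T1) gives $\|A_J\|\le e^{|J|(L+\eta)}$. Hence (T3) applies to a good partition with $\mu=e^{n(L-2\eta)}$. It still applies if $\eta$ is doubled in both bounds.

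By Eq. (4), all zeros of $D_I$ in $z$ lie in $|z|<V_2$. Factoring $D_I$ gives

$$\big\|\log|D_I|\big\|_{L^2(d\theta_2)}\le C|I|.\tag{B2}$$

Together with (T1), this bounds every term of Eq. (B1) in $L^2$ by a constant times the length of its interval.

### 2. Averaging over the position of a block

For $K\ge n$ consecutive starting sites $j$, and any $\theta_1$, we claim

$$\frac1K\sum_j\frac{[\log\|A_{[j,j+2n-1]}\|]_2}{2n}\ge L-C\Big(\frac nK+n^{-\sigma}\Big).\tag{B3}$$

The full phase average of each summand is at least $L$, by subadditivity. For rational $b_1$, the claim follows by periodicity.

Let $b_1$ be irrational. Translations of $\theta_2$ do not affect its average, so it suffices to fix $\theta_2$ and compare an orbit average in $\theta_1$ with the integral over $\theta_1$. Using the Hilbert–Schmidt norm,

$$\frac1{2n}\log\|A_{[1,2n]}\|=f(e^{i\theta_1})-\log\bar t+O(n^{-\sigma}),\qquad f=\frac1{4n}\log|Q|.$$

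Here $Q$ is a Laurent polynomial with at most $16n$ zeros. The function $f$ is bounded on the unit circle and bounded above near it, uniformly in $n$.

Let $\tilde f$ be the mean of $f$ over circles of radius $\varrho=cK^{-\tau}$. This replaces each term $\log|w-w_i|$ by $\log\max(|w-w_i|,\varrho)$. On the unit circle, $f\le\tilde f\le C$, and $\tilde f$ has total variation at most $C\log K$.

By the Diophantine condition, at most one of the $K$ orbit points lies within $\varrho$ of each zero. The orbit averages of $f$ and $\tilde f$ thus differ by at most $Cn/K$. The orbit has discrepancy bounded by a negative power of $K$. Koksma's inequality for $\tilde f$ proves Eq. (B3), after decreasing $\sigma$ if necessary.

### 3. A small deficit improves itself

Define

$$d(n)=\sup_{\theta_1}\ \sup_{|I|\ge n}\Big(L-\frac{[\log|D_I|]_2}{|I|}\Big).$$

Suppose $d(n)\le\delta$, with $\delta$ small, $n$ large and $n^{-\sigma}\le\delta^2$. For $|J|\ge n$, apply (T2) to $g=\max(0,|J|^{-1}\log|D_J|)$. Its supremum on the circle exceeds its mean by at most $C\delta$, by (T1). We obtain

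$$\operatorname{mes}\{\theta_2:|D_J|<e^{|J|(L-\eta)}\}\le Ce^{-c/\sqrt\delta}.\tag{B4}$$

Now let $|I|=N\ge n\delta^{-2}$ and $n'=\lfloor N\delta^2\rfloor$. For each $0\le i<n'$, partition $I$ into a first block of length $n'+i$, interior blocks of length $n'$, and a last block of length in $[n',2n')$. There are at most $2\delta^{-2}$ blocks. Each partition is therefore good outside a set of measure

$$p\le C\delta^{-2}e^{-c/\sqrt\delta}.$$

On the good set, use Eq. (B1) and discard the two positive pair terms containing an end block. By (T1), the subtracted terms total at most $N(L+Cn'^{-\sigma})$. Integrate over $\theta_2$. The bad set costs at most $CN\sqrt p$, by Eq. (B2) and the Cauchy–Schwarz inequality.

Next average over $i$. The interior pairs start once at each of $N-4n'+1$ consecutive sites. By Eq. (B3), their contribution is at least $2NL-Cn'-CNn'^{-\sigma}$. Hence

$$\frac{[\log|D_I|]_2}{N}\ge L-C\Big(\frac{n'}N+n'^{-\sigma}+\sqrt p\Big)\ge L-C\delta^2.$$

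There is thus a fixed $\delta_*>0$ such that, whenever $\delta\le2\delta_*$,

$$d(n\delta^{-2})\le\delta^{3/2}.$$

Iterate with $\delta_{j+1}=\delta_j^{3/2}$ and $n_{j+1}=\lceil n_j\delta_j^{-1/\sigma}\rceil$. The condition $n_j^{-\sigma}\le\delta_j^2$ is preserved, and $n_j\le n_0\delta_j^{-C}$. Consequently,

$$d(n_0)\le2\delta_*\quad\Longrightarrow\quad d(n)\le C(n_0)\,n^{-\sigma'}\ \text{ for all }n,\tag{B5}$$

where $\sigma'>0$ and $C(n_0)$ are uniform on $\mathcal K$.

### 4. Continuation from strong coupling

At $V=V_2$, Jensen's formula and Eq. (4) give

$$[\log|D_I|]_2=|I|\log V_2-\sum_{n\in I}\log t_n,\qquad L=\log(V_2/\bar t).$$

Thus $d(n)\to0$ uniformly at $V_2$.

By Jensen's formula again, the slope of $|I|^{-1}[\log|D_I|]_2$ as a function of $\log V$ lies between $0$ and $1$. Also, $L$ is nondecreasing in $V$. Lowering $\log V$ by at most $\delta_*$ therefore increases $d(n)$ by at most $\delta_*$.

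If $d(n)\to0$ before such a step, the hypothesis of Eq. (B5) holds after it. Hence $d(n)$ again decays as a power. Every point of $\mathcal K$ is reached from $V_2$ in a uniformly bounded number of steps, and monotonicity keeps $L\ge\gamma$ along the way.

We conclude that $d(n)\le Cn^{-\sigma'}$ on $\mathcal K$. Equation (B4), with $\delta$ a small negative power of $n$, now gives Eq. (7). The convergence of the averages follows from this bound on $d(n)$ and (T1). ∎

## Appendix C: Proof of Theorem 3

Take a compact real interval $X$, a compact complex neighborhood $U$ of $X$, and $[V',V'']\subset(0,\infty)$ such that $L\ge\gamma>0$ on $U\times[V',V'']$. By continuity, countably many rectangles $X\times[V',V'']$ cover the real parameters with $V>0$ and $L>0$. It suffices to prove

$$\int_{V'}^{V''}\rho_V(X)\,dV=0.$$

We decrease $\sigma>0$ as needed.

### 1. Reduction to finite chains

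Put $a_N=\langle\log|D_{[1,N]}|\rangle$. Apply Eq. (B1) to $M=4,8,16$ blocks of length $n$. Equations (7) and (B2), together with translation invariance, give

$$a_{Mn}=\alpha_n+M\beta_n+O(e^{-n^\sigma}),$$

where $\alpha_n$ and $\beta_n$ do not depend on $M$.

The quantities $\ell_N=(a_{2N}-a_N)/N$ therefore satisfy $|\ell_{8n}-\ell_{4n}|\le Ce^{-n^\sigma}$. They converge to $L$ by the Proposition. Summing over dyadic scales gives, for $N$ a power of two,

$$\Big|L-\frac{a_{2N}-a_N}{N}\Big|\le Ce^{-N^\sigma}.\tag{C1}$$

Set $\epsilon=e^{-N^\sigma/2}$ and

$$S=\{E:\operatorname{dist}(\operatorname{Re}E,X)\le\epsilon,\ |\operatorname{Im}E|\le\epsilon\}.$$

Choose a smooth cutoff $0\le F\le1$, supported in $S$, with $F=1$ on $X$ and $\|\Delta F\|_{L^1}\le C/\epsilon$. Integrate Eq. (C1) against $\Delta F/2\pi$.

The measure $\Delta a_N/2\pi$ is the averaged eigenvalue counting measure of $H_{[1,N]}$. It is positive, so we may drop its negative contribution. Since $H_{[1,2N]}$ has $2N$ eigenvalues,

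$$\rho_V(X)\le2\operatorname{Prob}\{H_{[1,2N]}\text{ has an eigenvalue in }S\}+C\epsilon,\tag{C2}$$

where the probability refers to the phases.

### 2. Eigenvalues in the thin strip move very little

Fix $\theta_1$. The eigenvalues $E_j(z)$ of $H_{[1,2N]}$ are simple at $z=0$, where it is a Hermitian Jacobi matrix. They are therefore simple and locally analytic outside a finite set of $z$.

By Eq. (3), each value of $E$ is attained for at most $2N$ values of $z$. The area formula gives

$$\int\sum_j\mathbf 1_S(E_j)\,|E_j'(z)|^2\,d^2z\le2N\operatorname{area}(S)\le CN\epsilon.$$

Let $\Gamma_V\subset S$ be the set traced by these eigenvalues inside $S$ as $z$ runs around $|z|=V$. By the Cauchy–Schwarz inequality,

$$\int_{V'}^{V''}\operatorname{length}(\Gamma_V)\,dV\le CN\sqrt\epsilon.$$

Thus $\operatorname{length}(\Gamma_V)\le\epsilon^{1/4}$ outside a set of $V$ of measure at most $CN\epsilon^{1/4}$.

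The set $\Gamma_V$ is the projection of a subset of $\mathbb R^4$ defined by a fixed number of polynomial equations and weak inequalities of degree $O(N)$. Milnor's bound [23] shows that it has at most $N^C$ connected components. A connected set has diameter at most its length. For each nonexceptional $V$, the set $\Gamma_V$ is therefore covered by at most $N^C$ closed discs of radius $\epsilon^{1/4}$ with centers in $S$.

### 3. Each disc is rarely visited

Let $E_*$ be one of these centers. Choose $C_1$ so that $\|\partial_EA_J\|\le e^{C_1n}$ for all $|J|\le4n$ and all $E$ near $U$. Let $n$ be the largest integer with $e^{C_1n}\epsilon^{1/4}\le1$. Then $n$ is of order $N^\sigma$.

Partition $[1,2N]$ into blocks of lengths between $n$ and $2n$. By Eq. (7), this partition is good at $E_*$ outside a set of $\theta_2$ of measure $CNe^{-n^\sigma}$.

For $|E-E_*|\le\epsilon^{1/4}$, the matrices of the blocks and of adjacent pairs change by at most one in norm. Equation (B1) remains valid, so $D_{[1,2N]}(E)\ne0$ throughout the disc. Apart from the exceptional set of $\theta_2$, the disc contains no eigenvalue.

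Sum over the discs, then integrate over $V$ and $\theta_1$. Equation (C2) gives

$$\int_{V'}^{V''}\rho_V(X)\,dV\le C\big(N\epsilon^{1/4}+N^Ce^{-n^\sigma}+\epsilon\big)\longrightarrow0.$$

This proves the first statement of Theorem 3. The equivalence follows from Theorem 2(a). ∎
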